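\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\uv}{\underline{v}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\bbox}{\hfill\vrule height.6em width.6em depth0em\medskip}

\title{The Life Span of Discontinuities of Local Minima of Parabolic
Variational Integrals with Linear Growth}
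\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $F$ be convex, with $F'(\infty)=1$. We prove that all bounded local
parabolic minimizers of $\int F(|Du|)$ are continuous if and only if
$\int^\infty(1-F')\,ds=\infty$. When this fails, and $1-F'$ satisfies a
doubling condition, discontinuities have a finite life span, whatever the
initial and boundary data, if and only if
$\int^\infty\sqrt{1-F'}\,ds=\infty$. In particular, a local solution of the
time-dependent minimal surface equation, with oscillation $\om$ over a ball
of radius $R$, becomes smooth in the interior after a time
$R^2e^{\gm(1+\om/R)}$. This exponential waiting time is optimal.
\end{abstract}

\section{Introduction}\label{S:1}
Let $N\ge2$, let $E\subset\rr^N$ be open, and set $E_T=E\times(0,T)$. Fix a
convex, non-decreasing function $F:[0,\infty)\to\rr$ of linear growth,
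normalized so that its right derivative $F'$ tends to $1$ at infinity. Set
\[
m(s)=1-F'(s).
\]
For $u\in BV_{\loc}(E)$ write $Du=\nabla u\,dx+D^su$, and for $A\Subset E$ let
\[
\cF(u;A)=\int_AF(|\nabla u|)\,dx+\|D^su\|(A).
\]
Consider functions in the class
\begin{equation}\label{Eq:class}
u\in L^1_{\loc}\big(0,T;BV_{\loc}(E)\big)\cap L^\infty_{\loc}(E_T),\qquad
u_t\in L^1_{\loc}(E_T).
\end{equation}
We call such a $u$ a \emph{local minimizer} if, for a.e.\ $t$,
\begin{equation}\label{Eq:min}
\cF(u(t);A)\le\cF(u(t)+\vp;A)+\int_Au_t\vp\,dx
\end{equation}
for all open $A\Subset E$ and all bounded $\vp\in BV(A)$ with compact support.
Formally,
\[
u_t-\dvg\Big(F'(|Du|)\frac{Du}{|Du|}\Big)=0 .
\]
No initial or boundary data are prescribed. The choice $F(s)=s$ gives the
total variation flow, and $F(s)=\sqrt{1+s^2}$ gives the time-dependent minimal
surface equation.

For the total variation flow, DiBenedetto, Gianazza and Klaus \cite{DGK}
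characterized the points of continuity of a given minimizer by the decay of
its total variation. They also observed that a bound on $u$ yields no modulus
of continuity. We determine for which integrands it does yield one, and, for
the others, how long a discontinuity can last.

\subsection{The Main Results}
Some of the statements use the following condition: there are
$s_o,\Gamma\ge1$ such that
\begin{equation}\label{Eq:G}
F'\in W^{1,\infty}_{\loc}[s_o,\infty),\qquad F'(s_o)\ge\tfrac12,\qquad
sF''(s)\le\Gamma\ \text{ for a.e. }s\ge s_o.
\end{equation}

\begin{theorem}\label{Thm:1}
All local minimizers are continuous if and only if
\begin{equation}\label{Eq:I}
\int^\infty m(s)\,ds=\infty .
\end{equation}
In that case their interior modulus of continuity depends only on $N$, $F$,
a bound for $|u|$, and the distance to the parabolic boundary. If
\eqref{Eq:G} holds as well, then $Du\in L^\infty_{\loc}(E_T)$.
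\end{theorem}

When \eqref{Eq:I} fails there is still an interior gradient bound, but it
takes effect only after a delay.

\begin{theorem}\label{Thm:2}
Assume \eqref{Eq:G}. There is a constant $\gm_*=\gm_*(N,\Gamma)$ with the
following property. Let $u$ be a local minimizer, with oscillation at most
$\om>0$, in a neighborhood of $\overline B_{2R}(x_o)\times[t_o,t_1]$. If
$K>s_o$ satisfies
\begin{equation}\label{Eq:K}
\int_{s_o}^K\min\Big\{\sqrt{sF''(s)},\,\frac{\om}{Rs}\Big\}\,ds\ge
\gm_*\frac\om R,
\end{equation}
then $u$ is continuous, and $|Du|\le K$ a.e., in
$B_{R/2}(x_o)\times(t_o+KR^2,t_1)$.
\end{theorem}

Define the \emph{life span} $T_*(\om)$ as the supremum of the times $t_o>0$
for which some local minimizer, with oscillation at most $\om$ in a
neighborhood of $\overline B_2\times[0,t_o]$, is discontinuous at $(0,t_o)$.
If there is no such time, set $T_*(\om)=0$. By scaling, the life span for
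$B_{2R}$ is $R^2T_*(\om/R)$.

\begin{theorem}\label{Thm:3}
Assume that \eqref{Eq:G} holds in the stronger form
\begin{equation}\label{Eq:H}
sF''(s)\le\Gamma\,m(s)\quad\text{ for a.e. }s\ge s_o .
\end{equation}
Then $T_*(\om)<\infty$ for all $\om$ if and only if
\begin{equation}\label{Eq:II}
\int^\infty\sqrt{m(s)}\,ds=\infty .
\end{equation}
Condition \eqref{Eq:II} is necessary even without \eqref{Eq:G} and
\eqref{Eq:H}.
\end{theorem}

For the usual scale of integrands, the order of the life span can be computed.

\begin{corollary}\label{Cor:1}
Let $F$ be of class $C^2$ for large $s$, with $F''(s)\asymp s^{-\mu}$ for some
$\mu>1$. Then, for large $\om$,
\[
\begin{array}{ll}
T_*(\om)=0&\quad\text{if }\ 1<\mu\le2,\\[2pt]
T_*(\om)\asymp\om^{2/(3-\mu)}&\quad\text{if }\ 2<\mu<3,\\[2pt]
\ln T_*(\om)\asymp\om&\quad\text{if }\ \mu=3,\\[2pt]
T_*(\om)=\infty&\quad\text{if }\ \mu>3.
\end{array}
\]
\end{corollary}

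\section{Comments on the Results}\label{S:2}
For $F(s)=\sqrt{1+s^2}$, Theorem~\ref{Thm:2} reads
\[
|Du|\le e^{\gm(1+\om/R)}\quad\text{ in }B_{R/2}(x_o),\quad\text{ for }\
t>t_o+R^2e^{\gm(1+\om/R)},
\]
and $u$ is then smooth there by the classical theory \cite{LSU}. This is a
parabolic form of the estimate of Bombieri, DeGiorgi and Miranda \cite{BDM}.
By Corollary~\ref{Cor:1}, the delay cannot be removed, nor its order reduced.

The minimal surface flow was studied by Lichnewsky and Temam \cite{LT},
Gerhardt \cite{Ge} and Ecker \cite{Ec}, whose gradient bounds depend on the
initial gradient. Bellettini, Novaga and Orlandi \cite{BNO} proved eventual
regularity for a global problem. We know of no earlier result on eventual
regularity for local solutions.

Condition \eqref{Eq:I} is equivalent to $\int^\infty s\,dF'(s)=\infty$. Its
role in one space dimension is known from Bertsch and Dal Passo \cite{BP}.
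Andrews and Clutterbuck \cite{AC} showed that it governs gradient bounds for
smooth periodic solutions in all dimensions, and they treated some boundary
value problems. Their estimates are not local in space. The new part of
Theorem~\ref{Thm:1} is that \eqref{Eq:I} suffices for local solutions, and for
every convex $F$. The same integral decides the attainment of elliptic
boundary data \cite{BBM}. The hypotheses on $F$ in \cite{BBM} imply
\eqref{Eq:H}. We do not know whether \eqref{Eq:H} can be dropped from the
sufficient part of Theorem~\ref{Thm:3}.

For stationary minimizers, the exponent $\mu=3$ appears in the work of
Bildhauer \cite{Bi} and of Beck and Schmidt \cite{BS}. Gmeineder \cite{Gm}
recently showed that it is the sharp threshold for $W^{1,1}$ regularity of
autonomous problems; see also De Filippis \cite{DF}. The last line of
Corollary~\ref{Cor:1} is of this stationary kind, and is included to complete
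the picture.

\subsection{On the Notion of Minimizer}
The class \eqref{Eq:class} is that of \cite{DGK}, and \eqref{Eq:min} is the
time-slice form of minimality used in \cite[Appendix~A]{DGK}; see also
\cite{KS}. It matters that $\vp$ ranges over $BV$. If only smooth $\vp$ were
allowed, then for $F(s)=s$ every bounded stationary function with purely
singular gradient would qualify.

\subsection{On the Proofs}
For Theorem~\ref{Thm:1} we compare a solution with its inf-convolution, an
integral version of the doubling of variables in \cite{AC}. The comparison is
localized by an energy method for free boundaries, in the spirit of
\cite{ADS}, followed by a DeGiorgi iteration as in \cite{DGK}. Each dyadic
range of slopes lowers the height of a possible jump by a definite amount.

For Theorem~\ref{Thm:2} we iterate on the mass of $|Du|$ over the sets
$[|Du|>k]$. This mass is not small, and may be concentrated on a jump. At a
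well chosen time it is reduced by a superlinear factor, through the boxing
inequality \cite{Gu} and an inequality of Michael--Simon type \cite{MS}. The
reduction is then carried forward in time.

\section{Smooth Approximations}\label{S:3}
Minimality is preserved by $u\to R^{-1}u(x_o+Rx,t_o+R^2t)$ and by adding
constants. For the sufficient conditions we may therefore assume that $u$ is
a local minimizer near $\overline B_2\times[0,T]$, and that $|u|\le\om$ there.
From now on $n=N-1$. We denote by $\gm$ constants depending only on $N$, and
on $\Gamma$ when \eqref{Eq:G} is in force.

Extend $F$ as an even function. For $0<\ep\le\frac12$, let $J_\ep$ be an even,
non-negative mollifier supported in $[-\ep,\ep]$, and set
\[
a_\ep=J_\ep*F'+\ep\tanh,\qquad \ba_\ep(\xi)=a_\ep(|\xi|)\frac{\xi}{|\xi|}.
\]
Then $\ba_\ep$ is smooth, $a_\ep'>0$, and $|a_\ep|\le2$. If \eqref{Eq:G}
holds, then
\begin{equation}\label{Eq:a}
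a_\ep(s)\ge\tfrac12\quad\text{ and }\quad sa_\ep'(s)\le2\Gamma+1
\qquad\text{ for }s\ge2s_o .
\end{equation}

\begin{proposition}\label{Prop:app}
There are functions $v_\ep\in C^\infty(\overline B_1\times[0,T])$, with
$|v_\ep|\le\om$, that solve
\begin{equation}\label{Eq:v}
v_t=\dvg\ba_\ep(Dv)
\end{equation}
and converge to $u$ in $C([0,T];L^2(B_1))$ as $\ep\to0$.
\end{proposition}

The proof is in Appendix~\ref{App:A}. In what follows we drop the index
$\ep$. Integrating \eqref{Eq:v} against a mollifier supported in
$B_r(x)\subset B_1$ gives
\begin{equation}\label{Eq:time}
|v(x,t)-v(x,t')|\le\osc_{B_r(x)}v(\cdot,t)+\osc_{B_r(x)}v(\cdot,t')
+\gm\frac{|t-t'|}{r}.
\end{equation}
Thus it is enough to estimate oscillations in the space variables.

\section{Proof of the Necessary Conditions}\label{S:4}
In this section $\int_0^\infty m\,ds<\infty$. For $0<r\le1$ set
$m^{-1}(r)=|\{s>0:m(s)>r\}|$. Then $1-r\in\partial F(m^{-1}(r))$, and
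$\int_0^1m^{-1}dr=\int_0^\infty m\,ds$.

Suppose that $z$ is a Lipschitz vector field which is a subgradient of
$F(|\cdot|)$ at $\nabla u$ a.e., and that $z\cdot D^su=\|D^su\|$. By
convexity, for compactly supported $\vp\in BV$,
\begin{equation}\label{Eq:cal}
\cF(u+\vp)\ge\cF(u)-\int\vp\dvg z\,dx .
\end{equation}
Apply this, for $|x_N|<1$ and $t<T$, to
\[
u=\sign x_N\Big(T-t+\int_0^{|x_N|}m^{-1}(r)\,dr\Big),\qquad
z=(1-|x_N|)e_N .
\]
Since $\dvg z=u_t$, this $u$ is a discontinuous local minimizer. Hence
\eqref{Eq:I} is necessary in Theorem~\ref{Thm:1}.

The next construction produces jumps that last much longer. For
$0\le c\le\frac14$ set
\[
\lambda_j=\max\{2^{-j},c\},\qquad
I_c=\sum_{j\ge0}\frac1{\lambda_j}\int_0^\infty
\min\{m(s),2^{-j}\lambda_j\}\,ds .
\]

\begin{proposition}\label{Prop:ex}
Let $I_c<\infty$ and $T>0$. There is a local minimizer $u$ in
$(-1,1)^N\times(0,T)$, with $|u|\le20I_c+4+cT$, which is discontinuous at
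every point of $[x_N=0]$.
\end{proposition}

\pf By slicing, a planar minimizer remains a minimizer when idle variables are
added. So let $N=2$, $\Omega=(-1,1)^2$ and $W=(-3,3)^2$. Set
$\beta(s)=\int_s^\infty m$. Up to an additive constant,
\[
\cF(U)=\cF(U;W)=\|DU\|(W)+\int_W\beta(|\nabla U|)\,dx .
\]
It follows that $\cF(U\wedge V)+\cF(U\vee V)\le\cF(U)+\cF(V)$.

Let $M=16I_c+4$ and $M_1=M+4\int_0^\infty m\,ds\le20I_c+4$. Let
$g=M\sign x_2$ for $|x_2|<1$, and $g=M_1\sign x_2$ otherwise. Minimize
\[
\mathcal J(U)=\cF(U)-c\int_WU\sign x_2\,dx
\]
over the $BV$ functions with $U=g$ outside $\Omega$ and $|U|\le M_1$. Among
the minimizers, let $U$ be one with least integral over $W$.

\smallskip
\emph{The constraint $|U|\le M_1$ is not active.} Let
\[
\bar g=M+4\int_0^{\min\{1,(x_2+3)/4\}}m^{-1}(r)\,dr .
\]
By \eqref{Eq:cal} with $z=\frac14(1-x_2)_+e_2$, we have
$\cF(\bar g+\vp)\ge\cF(\bar g)+\frac14\int\vp$ for all $\vp$ vanishing outside
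$\Omega$. Let $V$ be bounded and equal to $g$ outside $\Omega$, and take
$\vp=(V-\bar g)_+$. Then $\cF(V\wedge\bar g)\le\cF(V)-\frac14\int\vp$, and so
$\mathcal J(V\wedge\bar g)\le\mathcal J(V)$. The symmetric truncation from
below does not increase $\mathcal J$ either. Thus $U$ minimizes $\mathcal J$
among all such $V$.

\smallskip
\emph{$U$ is non-decreasing in $x_2$.} For $0<h<1$ let
$\psi=(U-U(\cdot+he_2))_+$. The functions $U_1=U-\psi$ and
$U_2=U+\psi(\cdot-he_2)$ are admissible. They are the minimum of $U$ and
$U(\cdot+he_2)$, and a translate of their maximum. Since $\sign x_2$ is
non-decreasing, $\mathcal J(U_1)+\mathcal J(U_2)\le2\mathcal J(U)$. Hence $U_1$
is a minimizer, and $\psi=0$ by the choice of $U$.

\smallskip
\emph{$U$ has a jump.} By monotonicity, $[U<\ell]=[x_2<X_\ell(x_1)]$. For
$|\ell|<M$ we have $|X_\ell|\le1$, and $X_\ell=0$ for $|x_1|>1$. Set
\[
\theta(\ell)=\operatorname{ess\,sup}X_\ell,\qquad
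A(\ell)=\int(X_\ell)_+dx_1\le2\theta(\ell),\qquad \rho=\theta^2+cA .
\]
The function $\rho$ is non-decreasing, and $\rho\le2$. Suppose that
$\rho(\ell_j)\le2\cdot4^{-j}$ for some $\ell_j\in(-M,M)$. Then
$\theta(\ell_j)\le2^{1-j}$ and $A(\ell_j)\le4^{1-j}/\lambda_j$. Let
$k=m^{-1}(2^{-j}\lambda_j)$, and compare $U$ with
\[
V=\max\{U,\ \ell_j-k(2^{1-j}-x_2)_+\}\ \text{ for }x_2>0,\qquad
V=U\ \text{ for }x_2<0 .
\]
The set $[V>U]$ has measure at most $A(\ell_j)$, and $|\nabla V|=k$ on it. For
$\ell<\ell_j$, the set $[V<\ell]$ is the part of $[U<\ell]$ below a horizontal
line, so its perimeter is not larger. For $-M<\ell<\ell_j-2^{1-j}k$, this line
is $[x_2=0]$. Then the area drops by $A(\ell)$, and the perimeter drops by at
least $2\sqrt{1+\theta^2(\ell)}-2\ge\frac12\theta^2(\ell)$. The coarea formula
and $\mathcal J(U)\le\mathcal J(V)$ give
\[
\frac12\int_{-M}^{\ell_j-2^{1-j}k}\rho(\ell)\,d\ell\le\beta(k)A(\ell_j).
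\]
Therefore $\rho(\ell_{j+1})\le2\cdot4^{-j-1}$ at the level
\[
\ell_{j+1}=\ell_j-2^{1-j}k-\frac{16\beta(k)}{\lambda_j}-2^{-j},
\]
provided this level exceeds $-M$. Now
$2^{-j}\lambda_jk+\beta(k)=\int_0^\infty\min\{m,2^{-j}\lambda_j\}ds$. Starting
from $\ell_0=M-1$, all the levels therefore satisfy
$\ell_j\ge M-3-16I_c=1$. Hence $\rho(1)=0$, that is, $U\ge1$ for $x_2>0$. By
symmetry, $U\le-1$ for $x_2<0$.

Finally set $u=U+c(T-t)\sign x_2$. If $\vp$ is supported in $\Omega$ and
$|\vp|<1$, then $U+\vp$ still jumps upward across $[x_2=0]$. Thus
\[
\cF(u+\vp)-\cF(u)=\cF(U+\vp)-\cF(U)\ge c\int\vp\sign x_2\,dx=-\int u_t\vp\,dx .
\]
By convexity this extends to all bounded $\vp$.\bbox

Since $\sum_j\min\{2^jm,2^{-j}\}\le4\sqrt m$, we have
$I_0\le4\int_0^\infty\sqrt m\,ds$. If \eqref{Eq:II} fails, take $c=0$ and
rescale, to obtain $T_*(\om)=\infty$ for large $\om$. This proves the
necessary part of Theorem~\ref{Thm:3}.

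\section{A DeGiorgi-Type Lemma}\label{S:5}
Let $v$ be as in Proposition~\ref{Prop:app}. Its distance from being
$K$-Lipschitz is measured by
\[
h(K,r,\tau)=\sup\big\{v(x,t)-v(y,t)-K|x-y|:\ x,y\in B_r,\ \tau\le t\le T\big\}.
\]
Call a number $K$ \emph{good} for $a$ if
\begin{equation}\label{Eq:good}
\Delta:=a(4K)-a(2K)>K^{-3/2}\quad\text{ and }\quad a(8K)-a(K)<K^{4/5}\Delta .
\end{equation}

\begin{lemma}\label{Lm:DG}
There is $K_o=K_o(N,T)$ with the following property. Let $K\ge K_o$ be good,
let $K^{-1}\le\delta\le1$ and $\frac12\le r\le1$, and let $h(K,r,\tau)\le h$.
Then
\begin{equation}\label{Eq:DG}
h\Big(4K,\ r-K^{-1/6},\ \tau+\frac{2\delta^2}{K\Delta}\Big)\le
(h-\delta)_++\frac1K .
\end{equation}
If \eqref{Eq:G} holds, the term $1/K$ can be omitted, with $K_o$ depending
also on $s_o$ and $\Gamma$.
\end{lemma}

\pf Take $K_o\ge T$. Set $r_1=\delta/K$ and $c=K\Delta/(2\delta)$, and define
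$\vp$ on $[0,r_1]$ by
\[
\vp(0)=0,\qquad a(\vp'(\rho))=a(2K)+c(r_1-\rho).
\]
Then $2K\le\vp'\le4K$, $a'(\vp')\vp''=-c$, and $a(\vp')\le a(4K)-\frac12\Delta$.
In $B_{r-r_1}\times[\tau,T]$ set
\begin{gather*}
\uv(x,t)=\min_{|\xi|\le r_1}\{v(x+\xi,t)+\vp(|\xi|)\},\\
\ell(t)=(h-\delta)_++\big(\delta-c(t-\tau)\big)_+,\qquad f=(v-\uv-\ell)_+ .
\end{gather*}
If $\xi$ attains the minimum, then $v-\uv\le h-K|\xi|$. Hence $f\le\delta$ and
$f(\cdot,\tau)=0$. Moreover, $0<|\xi|<r_1$ wherever $f>0$.

\smallskip
\emph{Step 1. An energy inequality.} The function $\uv$ is Lipschitz
continuous and semiconcave, being a minimum of uniformly $C^2$ functions. Take
a point of $[f>0]$ where it is twice differentiable, and set $y=x+\xi$ and
$e=-\xi/|\xi|$. At this point $\uv$ is touched from above by
$v(\cdot+\xi,\cdot)+\vp(|\xi|)$, and by $v(y,t)+\vp(|\cdot-y|)$. Also, $y$ is
an interior minimum point. Therefore
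\begin{gather*}
\uv_t=v_t(y),\qquad D\uv=Dv(y)=\vp'e,\qquad \nabla^2\uv\le D^2v(y),\\
\uv_{ee}\le\vp'',\qquad v_{ee}(y)\ge-\vp''.
\end{gather*}
The matrix $D\ba(\vp'e)$ has eigenvalue $a'(\vp')$ along $e$, and
$a(\vp')/\vp'$ on $e^\perp$. It follows that
\[
D\ba(D\uv):\nabla^2\uv\le v_t(y)+2a'(\vp')\vp''=\uv_t-2c .
\]
By semiconcavity, mollification and Fatou's lemma,
$\dvg\ba(D\uv)\le D\ba(D\uv):\nabla^2\uv$ in the sense of distributions. Set
\[
\zeta=\ba(Dv)-\ba(D\uv),\qquad \cD=\zeta\cdot Df\ge0 .
\]
Test the difference of the relations for $v$ and $\uv$ with $\eta(f-k)_+$,
where $k\ge0$ and $\eta=\eta(x)$ is a cutoff function. Since $\ell'\ge-c$,
\begin{equation}\label{Eq:enf}
\sup_t\int\eta(f-k)_+^2dx+\iint_{[f>k]}\eta\big[\cD+c(f-k)\big]\,dxdt
\le3\iint(f-k)_+|\zeta||D\eta|\,dxdt .
\end{equation}

\emph{Step 2. Two pointwise bounds.} On $[f>0]$ let $p=|Dv|$ and
$q=|D\uv|\in[2K,4K]$, and let $\alpha$ be the angle between the two gradients.
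Then
\[
\cD=\big(a(p)-a(q)\big)(p-q)+\big(a(p)q+a(q)p\big)(1-\cos\alpha).
\]
We have $|\zeta|\le|a(p)-a(q)|+a(p)\sqrt{2(1-\cos\alpha)}$, and the last term is
at most $\sqrt{2\cD/K}$. If $p\notin(K,8K)$, then $|p-q|\ge K$, and the same
bound holds for $|a(p)-a(q)|$. If $p\in(K,8K)$, we use \eqref{Eq:good}, or,
under \eqref{Eq:G}, the bound $a'\le\gm/K$. Finally, $\cD\ge\frac14\Delta p$
when $p\ge8K$. Altogether,
\begin{equation}\label{Eq:pt}
|\zeta|\le\varkappa K^{4/5}\Delta+\gm\sqrt{\cD/K},\qquad
|Df|\le12K+6\cD/\Delta,
\end{equation}
where $\varkappa=1$ in general, and $\varkappa=0$ under \eqref{Eq:G}.

\smallskip
\emph{Step 3. Halving the supremum of $f$.} Suppose that $f\le\vartheta\le1$
in $B_s\times[\tau,T]$, and set
$\varrho=\varkappa K^{-1/5}+\sqrt\vartheta K^{-1/4}$. We claim that
\begin{equation}\label{Eq:half}
f\le\tfrac12\vartheta\quad\text{ in }B_{s-d}\times[\tau,T],\qquad
d=\gm\varrho\ln(K/\vartheta).
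\end{equation}
Let $\mathcal E(\sigma)$ be the integral of $\cD+cf$ over
$[f>0]\cap(B_\sigma\times[\tau,T])$. By \eqref{Eq:pt}, \eqref{Eq:good} and the
definition of $c$,
\[
f|\zeta|\le\gm\varrho\,(\cD+cf).
\]
Hence \eqref{Eq:enf} with $k=0$ gives
$\mathcal E(\sigma-\gm\varrho)\le\frac12\mathcal E(\sigma)$ for $\sigma\le s$.
Since $|\zeta|\le4$, it also gives $\mathcal E(s-\varrho)\le\gm T/\varrho$. The
numbers $T$, $c^{-1}$, $\Delta^{-1}$ and $\varrho^{-1}$ are bounded by fixed
powers of $K/\vartheta$. So, for every $J\ge1$,
\begin{equation}\label{Eq:small}
\big|[f>\tfrac14\vartheta]\cap(B_{s'}\times[\tau,T])\big|\le
2^{-J}(K/\vartheta)^\gm,\qquad s'=s-\gm J\varrho .
\end{equation}
Now set
\begin{gather*}
k_j=\tfrac12\vartheta-2^{-j-2}\vartheta,\qquad s_j=s'-(1-2^{-j})\varrho,\\
Y_j=\big|[f>k_j]\cap(B_{s_j}\times[\tau,T])\big| .
\end{gather*}
Let $\psi=\eta(f-k_j)_+$, where $\eta$ is a standard cutoff function between
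$B_{s_{j+1}}$ and $B_{s_j}$. By \eqref{Eq:enf} and the second of
\eqref{Eq:pt},
\[
\sup_t\int\psi^2dx+\iint|D\psi|\,dxdt\le2^j(K/\vartheta)^\gm Y_j .
\]
The inequalities of H\"older and Sobolev give
$\iint\psi^{1+2/N}\le\gm(\sup_t\int\psi^2)^{1/N}\iint|D\psi|$. Hence
\[
Y_{j+1}\le\gm^j(K/\vartheta)^\gm\,Y_j^{1+1/N}.
\]
Therefore $Y_j\to0$ if $Y_0$ is smaller than a suitable fixed power of
$\vartheta/K$. By \eqref{Eq:small} this is the case for
$J=\gm\ln(K/\vartheta)$, and \eqref{Eq:half} follows.

\smallskip
\emph{Step 4. Conclusion.} Apply \eqref{Eq:half} with
$\vartheta=1,\frac12,\frac14,\dots$. We reach $f\le1/K$ after reducing the
radius by at most $\gm K^{-1/5}\ln^2K$. If $\varkappa=0$ we can go on
indefinitely, and reach $f=0$ after reducing it by at most $\gm K^{-1/4}\ln K$.
For large $K_o$, the total reduction, including $r_1$, is less than $K^{-1/6}$.

For $t\ge\tau+\delta/c$ we have $\ell=(h-\delta)_+$. If $|x-y|\le r_1$, then
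\[
v(x,t)-v(y,t)\le\ell(t)+f(x,t)+4K|x-y| .
\]
If $|x-y|>r_1$, then $v(x,t)-v(y,t)\le h-3\delta+4K|x-y|$.\bbox

\section{Proof of the Sufficient Part of Theorem~\ref{Thm:1}}\label{S:6}
Choose $s_*\in[1,2)$ so that $F'$ is continuous at all the points
$K_i=2^is_*$, and set $\Delta_i=F'(4K_i)-F'(2K_i)$. Condition \eqref{Eq:I} says
that $\sum K_i\Delta_i=\infty$.

This sum still diverges when restricted to the $K_i$ that are good for $F'$.
Indeed, if $\Delta_i\ge K_i^{-3/4}$ for infinitely many $i$, then these $K_i$
are eventually good, and $K_i\Delta_i\ge1$. Otherwise
$F'(8K_i)-F'(K_i)\le4K_i^{-3/4}$ for large $i$. Then every large $K_i$ with
$\Delta_i>K_i^{-3/2}$ is good, and the remaining terms have a finite sum.

Fix $\tau\in(0,T)$, and set
\[
\sigma=\frac{\tau}{8\om+4},\qquad\delta_i=\min\{1,\sigma K_i\Delta_i\}.
\]
Given a large number $L$, we can select finitely many good $K_i\ge L$, with
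indices of the same parity, such that
\[
2\om\le\sum\delta_i\le2\om+1 .
\]
For large $L$ they satisfy $K_i\ge K_o$, $\delta_i\ge K_i^{-1}$ and
$\sum K_i^{-1/6}\le\frac12$. For small $\ep$ they are also good for $a_\ep$,
with $\Delta\ge\frac12\Delta_i$.

Apply Lemma~\ref{Lm:DG} to these numbers in increasing order, starting from
$h=2\om$, $r=1$ and the time $0$. The total time used is at most
$4\sigma\sum\delta_i\le\tau$. Thus
\[
|v(x,t)-v(y,t)|\le L'|x-y|+\frac2L\qquad\text{ for }x,y\in B_{1/2},\quad
\tau\le t\le T,
\]
where $L'=4\max K_i$ does not depend on $\ep$ or $u$. This estimate, and the
estimate in time that follows from it by \eqref{Eq:time}, pass to the limit
$u$. Since $L$ is arbitrary, they define a modulus of continuity. Under
\eqref{Eq:G} the term $2/L$ is absent, and $|Du|\le L'$.\bbox

\section{An Energy Estimate for the Gradient}\label{S:7}
In this section and the next two we assume \eqref{Eq:G}. Set $w=|Dv|$, and on
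$[w>0]$ set
\[
\nu=\frac{Dv}{w},\qquad P=I-\nu\otimes\nu,\qquad H=\dvg\nu .
\]
For $2s_o\le k<l$, let $g$ and $G$ vanish on $[0,k]$, with $G'=g$ and
$g'(s)=\min\{1,l^2/s^2\}$ for $s>k$. Then
\begin{equation}\label{Eq:g}
g^2\le4s^2g',\qquad G(s)\le2ls,\qquad
G(s)\ge\tfrac12\Big(1-\frac kl\Big)^2ls\ \text{ for }s\ge l .
\end{equation}
The linear growth of $G$ is what allows us to dispense with any information on
the initial gradient.

\begin{lemma}\label{Lm:en}
For all $\eta\in C_o^\infty(B_1)$,
\begin{equation}\label{Eq:en}
\begin{aligned}
\frac d{dt}\int\eta^2G(w)\,dx
&+\frac1\gm\int_{[w>k]}\eta^2\Big[g'(w)\Big(\frac{|PDw|^2}{w}
+a'(w)|Dw|^2\Big)+g(w)H^2\Big]dx\\
&\le\gm\int_{[w>k]}w|D\eta|^2dx .
\end{aligned}
\end{equation}
Consequently, for $t_*<t$,
\begin{equation}\label{Eq:prop}
\int_{[w\ge l]}\eta^2w(x,t)\,dx\le\frac{\gm}{(1-k/l)^2}
\Big[\int_{[w>k]}\eta^2w(x,t_*)\,dx
+\frac1l\int_{t_*}^t\!\int_{[w>k]}w|D\eta|^2dxd\tau\Big].
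\end{equation}
\end{lemma}

\pf Let $A=D\ba(Dv)=\frac{a(w)}wP+a'(w)\,\nu\otimes\nu$. Differentiate
\eqref{Eq:v} with respect to $x_i$, multiply by $\nu_i$, and add over $i$. On
$[w>k]$ this gives
\[
w_t-\dvg(ADw)=-\frac1w\operatorname{tr}(A\,D^2v\,P\,D^2v)
\le-\frac{a(w)}{w^2}|PD^2vP|^2\le-\frac{H^2}{2n}.
\]
By \eqref{Eq:a}, on the same set,
\[
A\le\frac\gm wI,\qquad
\gm\,ADw\cdot Dw\ge\frac{|PDw|^2}{w}+a'(w)|Dw|^2 .
\]
Multiply the differential inequality by $\eta^2g(w)$ and integrate by parts.
The cross term is at most
$\frac12\eta^2g'ADw\cdot Dw+2(g^2/g')AD\eta\cdot D\eta$, and \eqref{Eq:en}
follows from \eqref{Eq:g}. To get \eqref{Eq:prop}, integrate \eqref{Eq:en} in
time and use the two bounds on $G$.\bbox

\section{Reducing the Mass of the Gradient at a Fixed Time}\label{S:8}
We need the following inequality, which is proved in Appendix~\ref{App:B}.

\begin{proposition}\label{Prop:FK}
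Let $\psi$ be Lipschitz continuous with compact support in $B_1$, and set
$\kappa=\int|D\psi|\,dx$. Let $S$ be a compact subset of
$[\psi\ge1]\cap[w>0]$. Then $|S|\le\gm\kappa^{1+1/n}$, and for every Lipschitz
function $\phi$ supported in $S$,
\[
\int\phi^2w\,dx\le\gm\kappa^{2/n}\int\big(|PD\phi|^2+\phi^2H^2\big)w\,dx .
\]
\end{proposition}

Let \eqref{Eq:K} hold with $R=1$ and $\gm_*=9\Lambda+2$, where $\Lambda\ge1$
will be chosen in \S\ref{S:9}. Set
\[
\Theta(s)=\int_{2s_o}^s\min\Big\{\sqrt{\sigma a'(\sigma)},\,
\frac\om\sigma\Big\}\,d\sigma .
\]
The intervals $(s_o,2s_o)$ and $(K/2,K)$ together contribute at most
$2\om\ln2$ to \eqref{Eq:K}, and $a_\ep'\to F''$ a.e.\ in $(s_o,\infty)$. Hence
$\Theta(K/2)\ge9\Lambda\om$ for small $\ep$. Define levels $K_j\le K/2$ and
radii $\rho_j$ by
\[
\Theta(K_j)=(9-2^{3-j})\Lambda\om,\qquad\rho_j=\tfrac12+2^{-j-2},\qquad
j=0,1,\dots
\]
For fixed $j$, choose $K_j=k_0<k_1<\dots<k_4=K_{j+1}$ so that
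$\Theta(k_{i+1})-\Theta(k_i)=2^{-j}\Lambda\om$. Since $\Theta'(s)\le\om/s$ and
$\Theta'\le\gm$,
\begin{equation}\label{Eq:lev}
\ln\frac{k_{i+1}}{k_i}\ge2^{-j},\qquad 1-\frac{k_i}{k_{i+1}}\ge2^{-j-1},\qquad
K_0\ge4s_o,\qquad\Lambda\om\le\gm K_0 .
\end{equation}
Let $\rho_j=r_0>r_1>\dots>r_5=\rho_{j+1}$ be equally spaced. Let
$\eta_i\in C_o^\infty(B_{r_{i-1}})$ be cutoff functions that equal $1$ on
$B_{r_i}$, with $|D\eta_i|\le\gm2^j$. At a fixed time set
\begin{align*}
y&=\int_{B_{r_0}\cap[w>k_0]}w\,dx,\\
\mathcal Q&=\int_{B_{r_1}\cap[k_0<w<2k_3]}\Big(\frac{|PDw|^2}{w}
+a'(w)|Dw|^2\Big)dx+\int_{B_{r_1}\cap[w>k_1]}\min\{w,k_3\}H^2dx .
\end{align*}

\begin{lemma}\label{Lm:st}
If $y+\mathcal Q\le\lambda\Lambda\om$ for some $\lambda\le1$, then
\[
\int_{B_{r_4}\cap[w>k_3]}w\,dx\le\gm^{j+1}\om\,\lambda^{1+\frac1{2n}} .
\]
\end{lemma}

\pf Let $\chi_i=\chi_i(w)$ equal $0$ for $w\le k_i$ and $1$ for $w\ge k_{i+1}$,
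and be affine in $\Theta(w)$ in between. Then
\begin{equation}\label{Eq:chi}
|D\chi_i|\le\frac{2^j}{\Lambda\om}\sqrt w\,\sqrt{a'(w)}\,|Dw|
\quad\text{ on }[k_i<w<k_{i+1}],
\end{equation}
and $D\chi_i=0$ a.e.\ elsewhere. By the Cauchy--Schwarz inequality and
\eqref{Eq:lev},
\[
\kappa:=\int|D(\eta_2\chi_0)|\,dx\le\frac{2^j}{\Lambda\om}\sqrt{y\mathcal Q}
+\gm2^j\frac y{k_0}\le\gm2^j\lambda .
\]
Apply Proposition~\ref{Prop:FK} with $\psi=\eta_2\chi_0$,
$S=\overline B_{r_2}\cap[w\ge k_1]$ and $\phi=\eta_3\Phi(w)$. Here $\Phi=1$ on
$[k_2,k_3]$, $\Phi=0$ outside $[k_1,2k_3]$, and $\Phi$ is affine in $\ln w$ on
the two remaining intervals. By \eqref{Eq:lev}, $|w\Phi'(w)|\le2^{j+1}$.
Therefore
\[
V:=\int_{B_{r_3}\cap[k_2\le w\le k_3]}w\,dx\le\gm4^j\kappa^{2/n}(y+\mathcal Q).
\]
The function $\eta_4\chi_2$ is supported in $S$. Write $w=\nu\cdot Dv$,
integrate by parts, and use $|v|\le\om$ and \eqref{Eq:chi}. This gives
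\begin{align*}
\int\eta_4\chi_2\,w\,dx
&\le\om\int\big(|D(\eta_4\chi_2)|+\eta_4\chi_2|H|\big)dx\\
&\le\om\Big[\frac{2^j}{\Lambda\om}\sqrt{V\mathcal Q}+\gm2^j|S|
+|S|^{1/2}\Big(\frac{\mathcal Q}{k_0}\Big)^{1/2}\Big]\\
&\le\gm\,\om\Big[4^j\kappa^{1/n}\lambda+2^j\kappa^{1+\frac1n}
+\kappa^{\frac12+\frac1{2n}}\lambda^{\frac12}\Big].
\end{align*}
The lemma follows from $\kappa\le\gm2^j\lambda$ and $\lambda\le1$.\bbox

\section{Proof of Theorem~\ref{Thm:2}}\label{S:9}
Let $\sigma_j>0$, with $\sum\sigma_j\le1$, be numbers to be chosen. Set
$\tau_0=K_0$ and $\tau_{j+1}=\tau_j+\sigma_jK_{j+1}$, so that $\tau_j\le K$. We
may assume $T>K$. Define
\[
Y_j=\frac1\om\sup_{\tau_j\le t\le T}\int_{B_{\rho_j}\cap[w>K_j]}w(x,t)\,dx .
\]

We first bound $Y_0$. Multiply \eqref{Eq:v} by $\eta v$, where $\eta$ is a
cutoff function that equals $1$ on $B_{7/8}$. For $t\ge K_0$, by \eqref{Eq:a}
and \eqref{Eq:lev},
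\[
\int_{t-K_0}^t\int_{B_{7/8}\cap[w>2s_o]}w\,dxd\tau\le\gm(\om K_0+\om^2)
\le\gm\om K_0 .
\]
So the inner integral is at most $\gm\om$ at some time $t_*\in(t-K_0,t)$. Then
\eqref{Eq:prop}, with $k=K_0/2$ and $l=K_0$, gives $Y_0\le\gm_o$. The constant
$\gm_o$ does not depend on $\Lambda$.

Now fix $j$ and $t\ge\tau_{j+1}$. Use \eqref{Eq:en} with $k=k_0$, $l=k_3$ and
$\eta=\eta_1$. We have $g'\ge\frac14$ on $(k_0,2k_3)$, and
$g(s)\ge2^{-j-1}\min\{s,k_3\}$ for $s\ge k_1$. Integrating in time,
\[
\int_{t-\sigma_jk_4}^t\mathcal Q\,d\tau\le
\gm2^j\big(k_3+4^j\sigma_jk_4\big)\,\om Y_j .
\]
Hence at some time $t_*\in(t-\sigma_jk_4,t)$,
\[
y+\mathcal Q\le\gm8^j\,\frac{\om Y_j}{\sigma_j}.
\]
Apply Lemma~\ref{Lm:st} at the time $t_*$. Then pass from $t_*$ to $t$ by
\eqref{Eq:prop}, with $k=k_3$, $l=k_4$ and $\eta=\eta_5$. With
$\alpha=\frac1{2n}$ and some $b=b(N,\Gamma)\ge2$, we obtain
\begin{equation}\label{Eq:rec}
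Y_{j+1}\le b^{j+1}\Big[\Big(\frac{Y_j}{\Lambda\sigma_j}\Big)^{1+\alpha}
+\sigma_jY_j\Big],\qquad\text{ provided }\ b^{j+1}Y_j\le\Lambda\sigma_j .
\end{equation}

Choose $q=b^{-3/\alpha}$ and $\sigma_j=\frac12qb^{-j-1}$, and suppose that
$Y_j\le\gm_oq^j$. The proviso in \eqref{Eq:rec} holds if
$\Lambda\ge2\gm_ob^2/q$. In that case
\[
Y_{j+1}\le b^3\Big(\frac{2\gm_o}{q\Lambda}\Big)^{1+\alpha}q^j
+\frac12\gm_oq^{j+1}.
\]
The right-hand side is at most $\gm_oq^{j+1}$ if $\Lambda$ is large enough,
depending only on $N$ and $\Gamma$. This fixes $\Lambda$ and $\gm_*$. By
induction $Y_j\to0$, and so $w\le K/2$ in $B_{1/2}\times[K,T]$. Let $\ep\to0$.
The gradient bound passes to $u$, and continuity in time follows from
\eqref{Eq:time}.\bbox

\section{Proof of Theorem~\ref{Thm:3} and Corollary~\ref{Cor:1}}\label{S:10}
The necessity of \eqref{Eq:II} was shown in \S\ref{S:4}. Assume \eqref{Eq:H}
and \eqref{Eq:II}. Then $m>0$, and we can choose $s_0=s_o<s_1<\dots$ with
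$m(s_j)=4^{-j}m(s_o)$. Since
$\int_{s_o}^\infty\sqrt m\,ds\le\sum2^{-j}s_{j+1}$, the series $\sum2^{-j}s_j$
diverges. By \eqref{Eq:H}, on $(s_j,s_{j+1})$,
\[
\min\Big\{\sqrt{sF''},\frac\om s\Big\}
\ge\frac1\Gamma\min\{s\sqrt m,\om\}\,\frac{F''}m
\ge\frac1\Gamma\min\big\{2^{-j-1}s_j\sqrt{m(s_o)},\om\big\}\,\frac{F''}m .
\]
The integral of $F''/m$ over this interval is $\ln4$. Thus the integral in
\eqref{Eq:K} diverges as $K\to\infty$, and $T_*(\om)<\infty$ by
Theorem~\ref{Thm:2}.\bbox

We turn to the corollary, and let the constants depend on $F$. Here
$m\asymp s^{1-\mu}$ for large $s$, so \eqref{Eq:H} holds. The cases $\mu\le2$
and $\mu>3$ follow from Theorem~\ref{Thm:1} and \S\ref{S:4}.

If $2<\mu<3$, then $\sqrt{sF''}\ge\om/s$ for $s\ge\gm\om^{2/(3-\mu)}$. So
\eqref{Eq:K} holds with $K=\gm e^{\gm_*}\om^{2/(3-\mu)}$. If $\mu=3$, it holds
with $K=e^{\gm\om}$. These are the upper bounds.

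For the lower bounds, note that
$\int_0^\infty\min\{m,r\}\,ds\le\gm r^{(\mu-2)/(\mu-1)}$ for $r\le1$. Summing
over $j$,
\[
I_c\le\gm\,c^{-\frac{3-\mu}{\mu-1}}\ \text{ if }2<\mu<3,\qquad
I_c\le\gm\ln\frac1c\ \text{ if }\mu=3 .
\]
After rescaling to $B_2$, Proposition~\ref{Prop:ex} gives
$T_*(\om)\ge\om/(\gm c)$ whenever $\gm(1+I_c)\le\om$. Take
$c=\gm\om^{-(\mu-1)/(3-\mu)}$ in the first case, and $c=e^{-\om/\gm}$ in the
second.\bbox

\appendix
\section{Proof of Proposition~\ref{Prop:app}}\label{App:A}
Regard $B_2$ as a subset of a flat torus $\mathbb T$. By \eqref{Eq:class},
$u\in C([0,T];L^2(B_2))$. Choose $\tilde u\in C^\infty(\mathbb T\times[0,T])$
with $|\tilde u|\le\om$ and $\|(u-\tilde u)(t)\|_{L^2(B_2)}\le\ep$ for all $t$.
Let $0\le\chi\le1$ be smooth, equal to $0$ on $B_1$ and to $1$ outside
$B_{3/2}$. Solve
\begin{equation}\label{Eq:pen}
v_t=\dvg\ba(Dv)-\frac\chi\ep(v-\tilde u)\quad\text{ in }\mathbb T\times(0,T],
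\qquad v(\cdot,0)=\tilde u(\cdot,0).
\end{equation}
To do so, first modify $a(s)$ for large $s$, to make the equation uniformly
parabolic. A smooth solution then exists by \cite[Chapter~V]{LSU}. The maximum
principle gives $|v|\le\om$. Applied to the equations for the derivatives
$v_{x_i}$, it bounds $Dv$ independently of the modification. Hence $v$ solves
\eqref{Eq:pen}, if the modification starts far enough out.

Let $\eta$ be the square of a cutoff function in $B_2$ that equals $1$ on
$B_{3/2}$, so that $|D\eta|^2\le\gm\eta\chi$. Take $\vp=\eta(v-u)$ in
\eqref{Eq:min}. Since $F(|\cdot|)$ is convex and $1$-Lipschitz,
\[
\int\eta u_t(u-v)\,dx\le\int\eta\big[F(|Dv|)-F(|\nabla u|)\big]dx
-\int\eta\,d\|D^su\|+\int|D\eta||u-v|\,dx .
\]
The convex function $J_\ep*F+\ep\ln\cosh$ is a primitive of $a$, and it lies
between $F(s)$ and $F(s)+\ep(1+|s|)$. Therefore
\[
\ba(q)\cdot(p-q)\le F(|p|)-F(|q|)+\ep(1+|p|),\qquad|\ba|\le1+\ep .
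\]
Multiply \eqref{Eq:pen} by $\eta(v-u)$, integrate by parts, and add the result
to the inequality for $u$. The terms containing $F$ cancel, and we are left
with
\begin{align*}
\frac12\frac d{dt}\int\eta(u-v)^2dx
\le{}&\gm\ep\big(1+\|Du(t)\|(B_2)\big)+3\int|D\eta||u-v|\,dx\\
&-\frac1{2\ep}\int\eta\chi(u-v)^2dx+\frac1{2\ep}\int\eta(u-\tilde u)^2dx .
\end{align*}
By Young's inequality, the last three terms add up to at most $\gm\ep$.
Integrate in time and let $\ep\to0$.\bbox

\section{Proof of Proposition~\ref{Prop:FK}}\label{App:B}
We use Gustin's boxing inequality \cite{Gu}, in the form it takes when
combined with the coarea formula: the compact set $[\psi\ge1]$ can be covered
by finitely many balls whose radii satisfy $\sum R_i^n\le\gm\int|D\psi|\,dx$.

It follows that $S$ is covered by finitely many closed dyadic cubes, whose
sides satisfy $\sum\ell_i^n\le\gm\kappa$. Let $\ell_o$ be the smallest of
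these sides. Among the covers of $S$ by dyadic cubes of side at least
$\ell_o$, choose one, $\{Q_i\}$, that minimizes $\sum\ell_i^n$. Then
\[
|S|\le\sum\ell_i^{n+1}\le\gm\kappa^{1+1/n}.
\]
By minimality, $\sum_{Q_i\subset Q}\ell_i^n\le\ell(Q)^n$ for every dyadic cube
$Q$.

Let $x_i$ be the center of $Q_i$. Set $r_i=\sqrt N\ell_i$,
$d_i(x)=\max\{r_i,|x-x_i|\}$, and
\[
X(x)=\sum_i\Big(\frac{r_i}{d_i(x)}\Big)^n(x-x_i).
\]
Inside $B_{r_i}(x_i)$, the gradient of the $i$-th term is $I$. Outside, it is
a positive multiple of $I-n\,e\otimes e$, for a unit vector $e$. Since
$0\le P\le I$ and $\operatorname{tr}P=n$, we get $P:DX\ge1$ a.e.\ on $S$.

The cubes with $d_i(x)\le t$ lie in a bounded number of dyadic cubes of side
less than $2t$. Hence $\sum_{d_i(x)\le t}r_i^n\le\gm\min\{t^n,\kappa\}$. For
$n\ge2$ this gives
\[
|X(x)|\le\sum_ir_i^nd_i^{1-n}\le\gm\int_0^\infty t^{-n}\min\{t^n,\kappa\}\,dt
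\le\gm\kappa^{1/n}.
\]
For $n=1$ the same bound follows from $|X|\le\sum r_i$.

A direct computation gives $\dvg(wP)=-wH\nu$ on $[w>0]$. Therefore
\begin{align*}
\int\phi^2w\,dx&\le\int\phi^2w\,P:DX\,dx
=-\int X\cdot\big(2\phi\,PD\phi-\phi^2H\nu\big)w\,dx\\
&\le\gm\kappa^{1/n}\Big(\int\phi^2w\,dx\Big)^{\frac12}
\Big(\int\big(|PD\phi|^2+\phi^2H^2\big)w\,dx\Big)^{\frac12},
\end{align*}
and the proposition follows.\bbox

\end{document}
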